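\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakA}{\mathfrak{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\case}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}
\renewcommand{\arraystretch}{1.2}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Automorphism groups of del Pezzo surfaces in characteristic 2]
{A short classification of the automorphism groups of del Pezzo surfaces
in characteristic 2}
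\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolgachev and Martin determined the groups that occur as the automorphism group
of a del Pezzo surface of degree one or two in characteristic two. We give a
short and elementary proof of their theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The automorphism groups of del Pezzo surfaces over algebraically closed fields
are known. See \cite{CAG} for characteristic zero, \cite{DD} for degrees three
and four in positive characteristic, and \cite{DModd} for odd characteristic and
for the history of the problem. Degrees one and two in characteristic two were
settled by Dolgachev and Martin \cite{DM}. Their result is the subject of this
paper.

Such a surface is a double cover $w^2+Aw=B$ of a plane or of a quadratic cone.
In \cite{DM}, these covers are sorted into twenty normal forms by the
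singularities of the branch and ramification curves, and the automorphisms of
each normal form are computed. The computation also draws on an auxiliary
elliptic fibration in degree two and on the Sylow $2$-subgroups of $W(E_8)$. We
keep only the division by the shape of $A$, which has three cases in degree two
and five in degree one. Three observations account for the savings.

First, suppose that the degree is one and that the generic anti-canonical curve
is ordinary. That curve is determined by its discriminant $\Delta$ and by a
quadratic twist, and the twist is given by a curve $z^2+z=\varphi(v)$ with
$\deg\varphi\le 3$. We show that $\Aut(X)$ is the stabilizer of $\Delta$ in a
group of automorphisms of this curve. This handles eleven of the fourteen normal
forms in degree one together, extension problem included. It also explains why
$Q_8$ and $\SL_2(3)$ appear: for $\deg\varphi=3$, the twisting curve is the
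supersingular elliptic curve.

Second, the extra-special group $2_+^{1+6}$, which is the hardest case in
\cite{DM}, is identified by two applications of B\'ezout's theorem. They hold
for all values of the parameters at once.

Third, there is no need to find the locus where each group occurs. We bound the
group in each case and then exhibit one surface for each group.

Theorems \ref{thm:2} and \ref{thm:1} together give the following statement.

\begin{theorem*}[Dolgachev--Martin]
Let $\kk$ be an algebraically closed field of characteristic $2$. The
automorphism groups of del Pezzo surfaces of degree $2$ over $\kk$ are exactly
\[
2,\quad 2^2,\quad 2^4,\quad 6,\quad 18,\quad 2\times 6,\quad 2\times\frakS_3 .
\]
Those of del Pezzo surfaces of degree $1$ over $\kk$ are exactly
\begin{gather*}
2,\quad 4,\quad 6,\quad Q_8,\quad \SL_2(3),\quad 2^2,\quad 2^4,\quad 10,\\
2\times 6,\quad 2\times\frakS_3,\quad 6\times\frakS_3,\quad
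2_+^{1+6},\quad 2_+^{1+6}:3,\quad 2_+^{1+6}:15 .
\end{gather*}
\end{theorem*}

Tables \ref{tab:2} and \ref{tab:1} in the Appendix contain a surface for each
group. The paper \cite{DM} supplements the theorem with equations for every
family and with conjugacy classes in the Weyl groups. We neither use nor
reproduce these supplements.

We use no result of \cite{DM}, but several ingredients come from there: the
description of $\Aut(X)$ in Lemma \ref{lem:aut}, the splitting in degree two,
the choice of coordinates in Cases (1) and (3) of Theorem \ref{thm:2} together
with the computation that yields $2^3$, and, in slightly different coordinates,
the equations $\Phi=\Psi=0$ of Section \ref{ss:extra}. Equation
\eqref{eq:ordinary} is the standard form of an ordinary elliptic curve
\cite[Appendix A]{Sil}, and reduced forms are a familiar tool of
Artin--Schreier theory. Section \ref{ss:extra} is a two-variable version of the
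work of van der Geer and van der Vlugt \cite{GV} and of Lehr and Matignon
\cite{LM} on extra-special groups acting on curves. In particular, a
one-variable analogue of \eqref{eq:q} is used to count involutions in
\cite[Section 4.3]{LM}. The sign $+$ agrees with a general theorem of Datta
\cite{Datta} on unipotent groups of even dimension, which we do not need.

\section{Notation}\label{s:notation}

The field $\kk$ is algebraically closed of characteristic $2$, and
$\mu_n\subset\kk^\times$ is the group of $n$-th roots of unity. As names of
groups, $n$ is cyclic of order $n$, $p^n$ is elementary abelian, $Q_8$ is the
quaternion group, and $\frakS_n$, $\frakA_n$ are the symmetric and alternating
groups. We write $M:N$ for a semi-direct product and $M\circ N$ for a central
product. The group $2\times\frakS_3$ is also the dihedral group $D_{12}$.

Let $E$ be a central extension of $T=\bbF_2^{2n}$ by a group of order $2$.
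Squaring in $E$ defines a quadratic form $q\colon T\to\bbF_2$ whose polar form
is the commutator. The group $E$ is the extra-special group $2_\pm^{1+2n}$ when
$q$ is non-degenerate and has $2^{2n-1}\pm2^{n-1}$ zeros \cite[\S 23]{Asch}. It
is enough to check the number of zeros. Indeed, if $T_0$ is the radical of the
polar form, then
\[
\Big(\sum_{t\in T}(-1)^{q(t)}\Big)^2=2^{2n}\sum_{t\in T_0}(-1)^{q(t)},
\]
and the last sum is $0$ or $|T_0|$ because $q$ is additive on $T_0$. With the
stated number of zeros, the left side is $2^{2n}$, so $T_0=0$.

\section{Del Pezzo surfaces of degree $1$ and $2$}

\subsection{The double cover}
Let $X$ be a del Pezzo surface of degree $2$ or $1$. The following facts hold in
every characteristic; see \cite{Dem} and \cite[Theorem III.3.5]{Kol}. The
surface $X$ is the blow-up of $7$ or $8$ points of $\bbP^2$, and $\Aut(X)$ is
finite. The anti-canonical ring of $X$ is $S[w]/(F)$, where
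\[
F=w^2+Aw+B,\qquad A,B\in S,\qquad \deg w=\deg A=m,\quad \deg B=2m .
\]
In degree $2$, we have $m=2$ and $S=\kk[x,y,z]$. In degree $1$, we have $m=3$
and $S=\kk[u,v,x]$ with weights $1,1,2$, and
\[
A=a_1x+a_3,\qquad B=x^3+a_2x^2+a_4x+a_6,
\]
where $a_i\in\kk[u,v]$ is a form of degree $i$. Conversely, such an $F$ defines
a del Pezzo surface if and only if it is smooth, that is, $F$ and its partial
derivatives have no common zero besides the origin. This is an open condition.
Since $F_w=A$, it need only be tested where $A=0$.

We have $A\neq0$. Otherwise the finite map $X\to\operatorname{Proj}S$ would be
bijective. But $X$ contains disjoint curves, while any two curves on
$\operatorname{Proj}S$ meet.

For $Q\in S_m$, put $\wp(Q)=Q^2+AQ$. This map is additive. We call two forms of
degree $2m$ \emph{equivalent}, written $\sim$, if their sum is in the image of
$\wp$. The substitution $w\mapsto w+Q$ replaces $B$ by $B+\wp(Q)$. Let $H$ be
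the group of graded automorphisms $g$ of $S$ such that $g(A)=A$ and, in degree
$1$, $g(x)\in x+\kk[u,v]$.

\begin{lemma}\label{lem:aut}
The group $\Aut(X)$ is isomorphic to the group of substitutions $(g,Q)$ that act
on $S$ by some $g\in H$, send $w$ to $w+Q$ with $Q\in S_m$, and satisfy
\begin{equation}\label{eq:aut}
g(B)+B=\wp(Q).
\end{equation}
Hence $\Aut(X)$ is a central extension of
\[
G=\{g\in H: g(B)\sim B\}
\]
by the group of order $2$ generated by $\iota\colon w\mapsto w+A$.
\end{lemma}

\begin{proof}
Automorphisms of $X$ correspond to graded automorphisms of the anti-canonical
ring modulo the scalings, which multiply the part of degree $i$ by $\lambda^i$.
A graded automorphism preserves $S$, the subring generated in degrees less than
$m$, and sends $w$ to $cw+Q$. In degree $1$, it also sends $x$ to
$\varepsilon x+r(u,v)$ with $\varepsilon^3=c^2$. Exactly one scaling makes $c=1$
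in degree $2$, and exactly one makes $c=\varepsilon=1$ in degree $1$. The
resulting substitution preserves $F$ if and only if $g(A)=A$ and \eqref{eq:aut}
holds. Finally, the kernel of $\wp$ is $\{0,A\}$.
\end{proof}

\subsection{Reduced forms}
A form is \emph{reduced} if none of its monomials is a square. An element of $H$
is \emph{diagonal} if it multiplies each variable by a constant.

\begin{lemma}\label{lem:red}
Suppose that $A$ is a monomial.
\begin{enumerate}
\item Every form of degree $2m$ is equivalent to exactly one reduced form.
\item If $B$ is reduced, then a diagonal element of $H$ lies in $G$ if and only
if it fixes each monomial of $B$.
\item If $B$ is reduced and $\xi$ is a variable of weight $1$ with $A\ne\xi^m$,
then $B$ contains a monomial $\xi^i\xi'$, where $\xi'$ is another variable of
$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify monomials with their exponent vectors. For a monomial $M\neq A$ of
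degree $m$ and $c\in\kk$, we have $c^2M^2\sim cAM$, and $AM$ is the midpoint of
$M^2$ and $A^2$. A non-zero integer vector can be halved only finitely often, so
repeating this step leads to a non-square. Multiples of $A^2$ are equivalent to
$0$, since $\wp(cA)=(c^2+c)A^2$. This proves existence in (1).

Suppose that $\wp(Q)$ is reduced. If $Q$ contains a monomial other than $A$, let
$M$ be one farthest from $A$. Then $M^2$ occurs in $Q^2$ but not in $AQ$, a
contradiction. So $Q=cA$, and the reduced form $(c^2+c)A^2$ is zero. This proves
uniqueness, and (2) follows because $g(B)$ is reduced for diagonal $g$.

For (3), note that $B$ does not contain $\xi^{2m}$. If it contained no
$\xi^i\xi'$ either, then $F$ would vanish to order two at the coordinate point
of $\xi$.
\end{proof}

\section{Automorphism groups of del Pezzo surfaces of degree $2$}

\subsection{Preliminaries}
For every divisor $D$, the divisor $D+\iota^*D$ is pulled back from $\bbP^2$, so
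its class is a multiple of $K_X$. Thus $\iota$ acts as $-1$ on the lattice
$K_X^\perp\subset\Pic(X)$ of rank $7$. The kernel of the determinant on this
lattice is a complement to $\langle\iota\rangle$, so that
\[
\Aut(X)\cong 2\times G .
\]
After a linear change of coordinates, $A$ is one of $x^2+yz$, $xy$, $x^2$.

\subsection{Classification}

\begin{theorem}\label{thm:2}
Let $X$ be a del Pezzo surface of degree $2$.
\begin{enumerate}
\item If $A=x^2+yz$, then $G$ is $2^3$ or a subgroup of $\frakS_3$.
\item If $A=xy$, then $G$ is cyclic of order dividing $6$.
\item If $A=x^2$, then $G$ is cyclic of order dividing $9$.
\end{enumerate}
Each of the groups $1,2,3,6,9,\frakS_3,2^3$ occurs as $G$ for a surface in Table
\ref{tab:2}.
\end{theorem}

\begin{proof}
In each case we first bound $G$ and then check the corresponding rows of the
table.

\case{Case (1): $A=x^2+yz$}
An element $g\in H$ preserves $\langle y,z\rangle$, the span of the partial
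derivatives of $A$. The equation $g(A)=A$ then says that $g$ has determinant $1$
on this span and that $g(x)=x+\sqrt{g(yz)+yz}$. So $H\cong\SL_2(\kk)$.

For $c\in\kk$ and forms $l,n\in\kk[y,z]$ of degrees $1,2$, the forms
$\wp(cx^2)$, $\wp(xl)$, $\wp(n)$ equal $(c^2+c)x^4$, $x^3l$, $x^2n$ up to terms
of lower degree in $x$. So we may assume that
\[
B=xC(y,z)+ay^4+by^3z+cy^2z^2+dyz^3+ez^4 .
\]
One of $Q$ and $Q+A$ has degree $2$ in $x$, so a non-zero $\wp(Q)=Q(Q+A)$ has
degree at least $2$ in $x$. Hence $G$ is the stabilizer of $B$ in $H$. In
particular, $G$ fixes the cubic $C$.

We have $C\neq0$. Otherwise $F_x=0$, $F_y=zL$ and $F_z=yL$ with $L=w+by^2+dz^2$,
and the three equations $F=A=L=0$ in four variables have a non-zero solution. If
$C$ has three distinct roots, then $G$ permutes them faithfully, so
$G\subseteq\frakS_3$. If it has two, we may take $C=y^2z$, whose stabilizer in
$\SL_2(\kk)$ is trivial.

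There remains $C=y^3$. Then $g\in G$ satisfies $g(y)=\alpha y$ and
$g(z)\in\alpha^{-1}z+\kk y$. Smoothness at the coordinate point of $z$ gives
$(d,e)\neq(0,0)$. The term of $B$ of highest degree in $z$ is therefore
multiplied by $\alpha^{-4}$ or $\alpha^{-2}$, so $\alpha=1$. Thus $g$ is given by
$x\mapsto x+\lambda y$, $z\mapsto z+\lambda^2y$, and
\[
g(B)+B=d\lambda^2y^2z^2+d\lambda^4y^3z
+(\lambda+b\lambda^2+c\lambda^4+d\lambda^6+e\lambda^8)y^4 .
\]
If $d\neq0$, then $G=1$. If $d=0$, then $G$ is the group of roots of a separable
additive polynomial of degree $8$, so $G\cong2^3$.

\emph{Examples.} For $B=xy^3+z^4$, the equations $F_x=A=0$ give $x=y=0$, and then
$F_y=F=0$ give $z=w=0$. So the surface is smooth, and $G\cong2^3$.

The stabilizer of $yz(y+z)$ in $H$ is $\SL_2(2)\cong\frakS_3$. It fixes $x+y+z$,
because $A=(x+y+z)^2+(y^2+yz+z^2)$. So for
\[
B=(x+y+z)yz(y+z)+l^4,\qquad l\in\langle y,z\rangle,
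\]
the group $G$ is the stabilizer of $l$ in $\SL_2(2)$. Let $l=0$. At a singular
point we have $F_x=yz(y+z)=0$, so by symmetry we may assume $z=0$. Then $A$, $F$
and $F_z$ give $x=0$, $w=0$ and $y=0$ in turn. So the surface is smooth for
$l=0$, hence also for general $l\in\kk y$ and for general
$l\in\langle y,z\rangle$. These three choices give $G\cong\frakS_3$, $2$ and $1$.

\case{Case (2): $A=xy$}
Take $B$ reduced. By Lemma \ref{lem:red}(3), it has degree $3$ in $z$, with a
non-zero linear form $l(x,y)$ as leading coefficient. An element $g\in G$
permutes $\kk x$ and $\kk y$, and sends $z$ to $\varepsilon z+n(x,y)$. The
permutation and $\varepsilon$ define a homomorphism
$G\to\frakS_2\times\kk^\times$. We claim that it is injective.

Let $g$ be in the kernel, so $g(x)=\alpha x$ and $g(y)=\alpha^{-1}y$. The
coefficient of $z^3$ in $\wp(Q)$ is always zero. Hence $g(l)=l$, and $\alpha=1$.
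Now $g(B)+B$ equals $lnz^2+ln^2z$ up to terms without $z$. So in \eqref{eq:aut}
we have $Q=Q_1z+Q_2$ with $Q_i\in\kk[x,y]$ and
\[
ln=Q_1^2,\qquad ln^2=xyQ_1 .
\]
If $n\ne0$, then $l,n,Q_1$ are proportional and $xy=nQ_1$ is a square, which is
false. So $n=0$, as claimed.

Thus $G$ is abelian, and the subgroup $G_0$ that preserves $\kk x$ has odd order
and index at most $2$. By Maschke's theorem we may change $z$ so that $G_0$
consists of diagonal elements $(\alpha,\alpha^{-1},\varepsilon)$. Reduce $B$
again. By Lemma \ref{lem:red}(3), after exchanging $x$ and $y$ if necessary, $B$
contains $xz^3$ and one of $x^3y$, $x^3z$. By Lemma \ref{lem:red}(2), we get
$\alpha\varepsilon^3=1$, and $\alpha^2=1$ or $\alpha^3\varepsilon=1$. Either way
$\alpha^8=1$, so $\alpha=1$ and $\varepsilon^3=1$. Hence $|G|$ divides $6$.

\emph{Example.} The form $B=(x+y)z^3+xy(x+y)^2$ is fixed by $x\leftrightarrow y$
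and by $\mu_3$ acting on $z$. At a singular point we may assume $x=0$, and then
$F_y$, $F$ and $F_x$ give $z=0$, $w=0$ and $y=0$ in turn. So the surface is
smooth, and $G\cong6$.

\case{Case (3): $A=x^2$}
Every $g\in H$ fixes $x$. Write $\equiv$ for congruence modulo squares and
multiples of $x^2$. This relation is preserved by $H$ and implied by $\sim$. We
have $B\equiv yz\,l^2+xC$ with forms $l,C\in\kk[y,z]$ of degrees $1,3$. On
$x=0$, the derivatives $F_x,F_y,F_z$ are $C$, $zl^2$, $yl^2$. So smoothness means
that $l$ and $C$ have no common root. In particular, we may assume that $l=y$,
and then $C$ contains $z^3$.

Modulo $x$ and squares, $g(y^3z)$ is a non-zero constant times $yz\,g(y)^2$. So
each $g\in G$ has the shape
\[
y\mapsto\beta y+\alpha x,\qquad z\mapsto\varepsilon z+\delta y+\gamma x .
\]
For any substitution of this shape,
\[
g(B)\equiv\beta^3\varepsilon\,y^3z+x\big(C(\beta y,\varepsilon z+\delta y)
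+\alpha\beta^2y^2(\varepsilon z+\delta y)+\gamma\beta^3y^3\big).
\]
By choosing $\delta,\alpha,\gamma$ in turn, we remove $yz^2,y^2z,y^3$ from $C$.
After rescaling, $B\equiv y^3z+xz^3$. The same formula now shows that
$g(B)\equiv B$ forces $\delta=\alpha=\gamma=0$ and
$\varepsilon^3=\beta^3\varepsilon=1$. So $G$ is diagonal, and $g\mapsto\beta$
embeds it in $\mu_9$.

\emph{Examples.} The forms $y^3z+xz^3$ and $y^3z+xz^3+x^3z$ satisfy the
smoothness criterion above. By Lemma \ref{lem:red}(2), they give $G\cong9$ and
$G\cong3$.
\end{proof}

\section{Automorphism groups of del Pezzo surfaces of degree $1$}

We often set $u=1$, which identifies forms of degree $i$ with polynomials in
$v,x$ of weighted degree at most $i$. Any polynomial $Q$ that satisfies
\eqref{eq:aut} has weighted degree at most $3$, since otherwise $Q^2+AQ$ would
have weighted degree greater than $6$.

\subsection{The twisting curve}
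Suppose that $a_1\ne0$. Choose coordinates with $a_1=u$, and set $u=1$. In terms
of $\xi=x+a_3$ and $\eta=w+a_3^2+a_4$, the equation $F=0$ becomes
\begin{equation}\label{eq:ordinary}
\eta^2+\xi\eta=\xi^3+\varphi(v)\xi^2+\Delta(v),
\end{equation}
where
\[
\varphi=a_2+a_3,\qquad \Delta=a_3^4+a_3^3+a_2a_3^2+a_3a_4+a_4^2+a_6 .
\]
The singular points of \eqref{eq:ordinary} are given by
$\xi=\eta=\Delta=\Delta'=0$. So the surface is smooth on $u\neq0$ if and only if
all roots of $\Delta$ are simple.

We call $z^2+z=\varphi(v)$ the \emph{twisting curve}. Let $\Gamma$ be the group
of substitutions
\[
v\mapsto\sigma(v)=\delta v+\gamma,\qquad z\mapsto z+s
\qquad(\delta\in\kk^\times,\ \gamma\in\kk,\ s\in\kk[v])
\]
that preserve its equation, that is, $\sigma(\varphi)+\varphi=s^2+s$.

\begin{proposition}\label{prop:twist}
The group $\Aut(X)$ is isomorphic to the stabilizer of $\Delta$ in $\Gamma$. The
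involution $\iota$ corresponds to $z\mapsto z+1$, so $G$ is the image of this
stabilizer in the affine group of the $v$-line.
\end{proposition}

\begin{proof}
A substitution as in Lemma \ref{lem:aut} fixes $A=ux+a_3$, hence fixes $u$ and
$\xi$. It acts on $v$ by an affine map $\sigma$ and sends $\eta$ to
$\eta+s\xi+t$ with $s,t\in\kk[v]$. This adds $(s^2+s)\xi^2+t\xi+t^2$ to the left
side of \eqref{eq:ordinary}. So the equation is preserved if and only if
\[
t=0,\qquad \sigma(\varphi)+\varphi=s^2+s,\qquad \sigma(\Delta)=\Delta .
\]
The action on $v$ and $z=\eta/\xi$ therefore embeds $\Aut(X)$ in the stabilizer.

Conversely, let $(\sigma,s)$ be in the stabilizer. It preserves
\eqref{eq:ordinary} if we let it fix $\xi$ and send $\eta$ to $\eta+s\xi$. It
then sends $x$ to $x+\sigma(a_3)+a_3$ and adds a polynomial in $v,x$ to $w$.
Since $s^2+s$ cannot have degree $3$, the polynomial $\sigma(a_3)+a_3$ has degree
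at most $2$. So this is a substitution as in Lemma \ref{lem:aut}.
\end{proof}

\subsection{The extra-special group}\label{ss:extra}

\begin{proposition}\label{prop:extra}
Suppose that $A=u^3$ and that, for $u=1$,
\[
B=x^3+(bv^2+av)x+v^5+dv^3+ex+fv .
\]
Let $T\subseteq G$ be the subgroup of translations
$(v,x)\mapsto(v+\gamma,x+\lambda)$. Then the preimage $E$ of $T$ in $\Aut(X)$ is
isomorphic to $2_+^{1+6}$. Moreover, a change of coordinates makes $e=f=0$
without changing $a,b,d$.
\end{proposition}

\begin{proof}
Let $g$ be the translation by an arbitrary $(\gamma,\lambda)\in\kk^2$, and put
\[
P=\lambda^2+b\gamma^2+a\gamma,\qquad R=\gamma^4+d\gamma^2+a\lambda,\qquad
U=b\lambda+d\gamma .
\]
Up to a constant term, which lies in the image of $\wp$, we have
\[
g(B)+B=\lambda x^2+Px+\gamma v^4+Uv^2+Rv=\wp(h)+\Phi x^2+\Psi v^4,
\]
where
\[
h(v,x)=Px+Rv+(R^2+U)v^2,\qquad \Phi=\lambda+P^2,\qquad \Psi=\gamma+U^2+R^4 .
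\]
The reduced form of $g(B)$ is therefore $B+\Phi^{1/2}x+\Psi^{1/4}v$. So $T$ is
the set of common zeros of $\Phi$ and $\Psi$.

As polynomials in $\gamma$ and $\lambda$, these have the coprime leading forms
$\lambda^4+b^2\gamma^4$ and $\gamma^{16}$, and their Jacobian determinant is $1$.
So a level curve of $\Phi$ meets a level curve of $\Psi$ transversally and not at
infinity. By B\'ezout's theorem, they meet in $4\cdot16=64$ points. Hence
$T\cong2^6$. Also, a translation with $\Phi=e^2$ and $\Psi=f^4$ removes $e$
and $f$.

A lift of $g\in T$ sends $w$ to $w+h+\mathrm{const}$. Since $h$ is additive in
$(v,x)$, the square of the lift sends $w$ to $w+q$, where
\[
q=h(\gamma,\lambda)=\lambda P+\gamma R+\gamma^2(R^2+U)
=\lambda^3+\gamma^5+\gamma^2R^2 .
\]
Squaring the middle expression gives
$q^2=\lambda^2(\Phi+\lambda)+\gamma^2R^2+\gamma^4(\Psi+\gamma)$. So in
$\kk[\gamma,\lambda]$ we have
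\begin{equation}\label{eq:q}
q(q+1)=\lambda^2\Phi+\gamma^4\Psi .
\end{equation}

The leading form of $q$ is $\gamma^{10}$. By B\'ezout's theorem again, $q$ has
$4\cdot10=40$ zeros, counted with multiplicity, on the smooth affine curve
$\Phi=0$. By \eqref{eq:q}, at each of these zeros $p$ we have
\[
\operatorname{ord}_p q=4\operatorname{ord}_p\gamma+\operatorname{ord}_p\Psi .
\]
The only common zero of $q$ and $\gamma$ is the origin, where $\gamma$ is a local
parameter of the curve. The zeros of $\Psi$ on the curve are simple and form the
set $T$. Summing over $p$, we find that $q$ has $40-4=36=2^5+2^2$ zeros on $T$.
By Section \ref{s:notation}, $E\cong2_+^{1+6}$.
\end{proof}

\subsection{Classification}
A linear change of $u,v$ and a substitution $x\mapsto x+r(u,v)$ bring $A$ to one
of the five forms below. The first two correspond to $a_1\neq0$, and the others
to $a_1=0$ and the number of distinct roots of $a_3$.

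\begin{theorem}\label{thm:1}
Let $X$ be a del Pezzo surface of degree $1$. Then $\Aut(X)$ is one of the
following groups:
\begin{enumerate}
\item $2$, $4$, $6$, $Q_8$ or $\SL_2(3)$, if $A=ux+v^3$;
\item $2$, $2^2$, $2^4$ or $10$, if $A=ux$;
\item $2$, $2^2$, $6$, $2\times6$, $2\times\frakS_3$ or $6\times\frakS_3$, if
$A=uv(u+v)$;
\item $2$ or $6$, if $A=u^2v$;
\item $2$, $2_+^{1+6}$, $2_+^{1+6}:3$ or $2_+^{1+6}:15$, if $A=u^3$.
\end{enumerate}
Each of these fourteen groups is the automorphism group of a surface in Table
\ref{tab:1}.
\end{theorem}

\begin{proof}
In Cases (1) and (2), we set $u=1$ and use Proposition \ref{prop:twist}.

\case{Case (1): $A=ux+v^3$}
Here $\deg\varphi=3$, so the twisting curve is an elliptic curve with $j=0$. Its
automorphisms fixing the point at infinity form the group $\SL_2(3)$
\cite[Appendix A]{Sil}. Hence $\Aut(X)$ is a subgroup of $\SL_2(3)$ that contains
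the central involution. These subgroups are $2$, $4$, $6$, $Q_8$, $\SL_2(3)$, the
preimages of the subgroups of order $1,2,3,4,12$ of $\frakA_4$.

\emph{Examples.} Let $B=x^3+v^6+v^3+p(v)+\kappa$, where $\kappa\in\kk$ and $p$ is
one of
\[
v,\qquad v^2+v,\qquad v^3,\qquad v^4+v,\qquad 0 .
\]
Then $\varphi=v^3$ and $\Delta=(v^4+v)^3+p+\kappa$. Since $\Delta'\neq0$, the
roots of $\Delta$ are simple for general $\kappa$. On $u=0$, the equations
$A=F_x=F=0$ give $v=x=w=0$. So the surface is smooth. The image of $\Gamma$ in
the affine group consists of the twelve maps $v\mapsto\delta v+\gamma$ with
$\delta^3=1$ and $\gamma^4=\gamma$. They all fix $(v^4+v)^3$. So $G$ is the
stabilizer of $p$ among them, which has order $1,2,3,4,12$, respectively.

\case{Case (2): $A=ux$}
Here $\varphi=a_2$ and $\Delta=a_4^2+a_6$. As $\deg\varphi\le2$, every
translation of $v$ lifts to $\Gamma$ with $s$ constant, and its lifts have order
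at most $2$. So $G$ contains all translations that fix $\Delta$. If $G$ is a
$2$-group, then it consists of translations, and $\Aut(X)$ is elementary abelian.

Suppose that an element $v\mapsto\delta v+\gamma$ of $G$ fixes a root $v_0$ of
$\Delta$. Then $\delta\Delta'(v_0)=\Delta'(v_0)\ne0$, so the element is the
identity. Thus $G$ acts freely on the roots, and $|G|$ divides $\deg\Delta$.

If $\deg a_4=4$, then $|G|$ divides $8$. Suppose that $|G|=4$. The invariants of
$G$ are the polynomials in the additive polynomial
$L=\prod_{\gamma\in G}(v+\gamma)$, so $\Delta=c(L+c_1)(L+c_2)$ with
$c_1\neq c_2$. The translation by a solution of $L(\gamma)=c_1+c_2$ fixes
$\Delta$ and is not in $G$, a contradiction. So $\Aut(X)$ is $2$, $2^2$ or $2^4$.

If $\deg a_4<4$, then smoothness at the point with $u=x=0$ says that $a_6$
contains $v^5$. So $\Delta$ contains $v^5$ and has degree $5$ or $6$. If $G$ had
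an element of order $3$, with fixed point $v_0$, then $\Delta$ would be a linear
combination of $1$, $(v+v_0)^3$ and $(v+v_0)^6$. None of these contains $v^5$. So
$|G|$ is $1$, $2$ or $5$, and $\Aut(X)$ is $2$, $2^2$ or $10$.

\emph{Examples.} The three surfaces with $A=ux$ in Table \ref{tab:1} have
\[
\Delta=(v^2+v)^3+1,\qquad v^8+v,\qquad v^5+1 ,
\]
all with simple roots. On $u=0$, the equations $F_x=F=0$ imply $F_u=v^5$ in each
of the three cases, so the surfaces are smooth. The group $G$ contains,
respectively, the translations by $\bbF_2$, the translations by $\bbF_8$, and
$\mu_5$. By the bounds above, $\Aut(X)$ is $2^2$, $2^4$ and $10$.

\case{Preparation for Cases (3)--(5)}
Now $A=a_3$. Replacing $x$ by $x+a_2$, we assume that $a_2=0$. Let $(g,Q)$ be an
automorphism. Write $\sigma\in\GL_2(\kk)$ for its action on $u,v$, and write
$g(x)=x+r$ and $Q=sx+t$, with binary forms $s,r,t$ of degrees $1,2,3$. The
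coefficients of $x^2$ and $x$ in \eqref{eq:aut} give
\begin{equation}\label{eq:s}
r=s^2,\qquad \sigma(a_4)+a_4=s^4+As .
\end{equation}
If $A$ is not a cube, then $s^4+As=0$ implies $s=0$. So in Cases (3) and (4), the
map $g\mapsto\sigma$ embeds $G$ in the stabilizer of $A$ in $\GL_2(\kk)$.

\case{Case (3): $A=uv(u+v)$}
The stabilizer of $A$ is $\mu_3\times\SL_2(2)\cong3\times\frakS_3$. Its subgroups
are $1$, $2$, $3$, $6$, $\frakS_3$, $3^2$ and $3\times\frakS_3$. So we must show
that $\Aut(X)\cong2\times G$ and that $G\not\cong3^2$.

Let $(g,Q)$ lift an involution of $G$. We may assume that $\sigma$ exchanges $u$
and $v$. From $g^2=1$ we get $\sigma(s)=s$, so $u+v$ divides $s$. The point
$(u,v,x)=(1,1,0)$ is then fixed by $g$, and $A$ vanishes there. Evaluating
\eqref{eq:aut} at this point shows that $u+v$ divides $t$. The square of $(g,Q)$
adds
\[
Q+g(Q)=s^3+t+\sigma(t)
\]
to $w$. This form is $0$ or $A$, and it is divisible by $(u+v)^2$, so it is $0$.
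Thus involutions lift to involutions. The Sylow $3$-subgroup of $G$ is normal of
index at most $2$, and it has a unique lift $N$ of odd order, which is normal in
$\Aut(X)$. Together with a lifted involution if $|G|$ is even, $N$ generates a
complement to $\langle\iota\rangle$.

Suppose that $|N|=9$. Change $u,v$ so that $A=u^3+v^3$. Then $N$ acts on $u,v$ as
the diagonal group $\mu_3\times\mu_3$. Replace $x$ and $w$ by their averages
over $N$. This keeps $A$ and makes $B=w^2+Aw$ invariant, so
\[
B=x^3+bu^6+cu^3v^3+dv^6 .
\]
Adding $\wp(\lambda u^3)=(\lambda^2+\lambda)u^6+\lambda u^3v^3$ for a suitable
$\lambda$ makes $b=d$. So $G$ also contains $u\leftrightarrow v$, and
$G\not\cong3^2$.

\emph{Examples.} Let $n=u^2+uv+v^2$, and let $\omega$ be a primitive cube root of
unity. The form $B=x^3+\omega n^3$ is fixed by $3\times\frakS_3$. At a singular
point we may assume $v=0$. Then $x=0$, $w^2=\omega u^6$ and
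$F_v=u^2(w+\omega u^3)=0$, which forces $u=w=0$. So the surface is smooth and
$\Aut(X)\cong6\times\frakS_3$. The two perturbations below are therefore smooth
for general $\kappa$. Each is fixed by a subgroup of index $3$, so to determine
$G$ it suffices to find one element that is not in $G$.

The form $B+\kappa n^2x$ is fixed by $\frakS_3$. For the scalar $\sigma=\omega$,
equation \eqref{eq:s} reads $(\omega+1)\kappa n^2=s^4+As$. So $s$ would take one
and the same non-zero value at $(1,0)$, $(0,1)$ and $(1,1)$, which no linear form
does. Hence $G\cong\frakS_3$.

The form $B+\kappa A(u+v)^3$ is fixed by $\mu_3$ and by $u\leftrightarrow v$. For
$\sigma\colon v\mapsto u+v$, equation \eqref{eq:s} gives $s=0$, and
\eqref{eq:aut} becomes $t^2+At=\kappa A\,((u+v)^3+v^3)$. Since $A$ is
square-free, $t\in\kk A$. Then $(u+v)^3+v^3\in\kk A$, which is false. Hence
$G\cong6$.

\case{Case (4): $A=u^2v$}
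The stabilizer of $A$ consists of the maps
$(u,v)\mapsto(\alpha u,\alpha^{-2}v)$, so $G$ has odd order. Replacing $x$ by its
average over $G$ makes $G$ diagonal. Reduce $B$. By Lemma \ref{lem:red}, it
contains $u^5v$ or $u^4x$, and so $\alpha^3=1$ or $\alpha^4=1$ on $G$. Hence
$|G|$ divides $3$.

\case{Case (5): $A=u^3$}
The change of coordinates $x\mapsto x+s^2$, $w\mapsto w+sx$ keeps $a_2=0$ and
adds $s^4+u^3s$ to $a_4$. So we may assume that $u$ divides $a_4$. Reduce $B$,
which changes only $a_6$. By Lemma \ref{lem:red}(3), $B$ contains $uv^5$. After
rescaling $v$ and setting $u=1$,
\[
B=x^3+(cv^3+bv^2+av)x+v^5+dv^3+ex+fv .
\]
For $g\in G$ we have $\sigma(u)=\alpha u$ with $\alpha^3=1$, and \eqref{eq:s}
shows that $u$ divides $s$. Compose $g$ with the scaling by $\alpha^{-1}$, which
fixes $w$, $A$ and $B$. This identifies $G$ with the group of substitutions
\[
v\mapsto\delta v+\gamma,\qquad x\mapsto\varepsilon x+\lambda,\qquad
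\varepsilon^3=1,
\]
that satisfy $g(B)\sim B$. The only squares that can occur in $g(B)$ are
$1,x^2,v^2,v^4$, and reducing them affects only the coefficients of $x$ and $v$.
So the monomials $v^5$, $v^3x$, $v^2x$, $vx$, $v^3$ have the same coefficients in
$g(B)$ and in $B$. The first of them gives $\delta^5=1$.

If $c\neq0$, then $v^3x$ gives $\delta^3\varepsilon=1$, so
$\delta=\varepsilon=1$. Then $v^2x$ gives $c\gamma=0$ and $v^3$ gives
$c\lambda=0$. So $G=1$.

If $c=0$, then Proposition \ref{prop:extra} applies. We may assume that $e=f=0$,
and the kernel of $(\delta,\varepsilon)\colon\Aut(X)\to\mu_5\times\mu_3$ is
$E\cong2_+^{1+6}$. The monomials $v^2x$, $vx$, $v^3$ give
\[
b\delta^2\varepsilon=b,\qquad a\delta\varepsilon=a,\qquad d\delta^3=d .
\]
Conversely, each $(\delta,\varepsilon)\in\mu_5\times\mu_3$ that satisfies these
equations defines an automorphism $(v,x,w)\mapsto(\delta v,\varepsilon x,w)$.
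Therefore
\[
\Aut(X)=
\begin{cases}
E & \text{if }(a,b)\neq(0,0),\\
E:\mu_3 & \text{if }a=b=0,\ d\neq0,\\
E:\mu_{15} & \text{if }a=b=d=0 .
\end{cases}
\]
All values of the parameters give smooth surfaces, since $F_x=x^2$ and $F_u=v^5$
on $u=0$. So all three groups occur.
\end{proof}

\begin{remark}
The proof also specifies the last two semi-direct products. If $a=b=0$, then
$\Phi=\lambda+\lambda^4$, the polynomial $\Psi$ depends only on $\gamma$, and $q$
is the sum of $\lambda^3$ and a polynomial in $\gamma$. So
$E=Q_8\circ2_-^{1+4}$, with the two factors lying over the translations of $x$
and of $v$. The group $\mu_3$ acts only on the first factor, and $\mu_5$ only on
the second. Thus $\Aut(X)\cong\SL_2(3)\circ2_-^{1+4}$ for every $d\neq0$, and
$\Aut(X)\cong\SL_2(3)\circ(2_-^{1+4}:5)$ for $d=0$.
\end{remark}

\clearpage
\section*{Appendix}

Each row gives a surface $w^2+Aw=B$ with the stated automorphism group. The
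constants $\kappa,\kappa'\in\kk$ are general, $\omega$ is a primitive cube root
of unity, and $n=u^2+uv+v^2$.

\begin{table}[ht]
\centering
$\begin{array}{|c|c|l|}\hline
\Aut(X) & A & B\\ \hline\hline
2 & x^2+yz & (x+y+z)yz(y+z)+\kappa y^4+\kappa' z^4\\
2^2 & x^2+yz & (x+y+z)yz(y+z)+\kappa y^4\\
2\times\frakS_3 & x^2+yz & (x+y+z)yz(y+z)\\
2^4 & x^2+yz & xy^3+z^4\\ \hline
2\times6 & xy & (x+y)z^3+xy(x+y)^2\\ \hline
6 & x^2 & y^3z+xz^3+x^3z\\
18 & x^2 & y^3z+xz^3\\ \hline
\end{array}$
\medskip
\caption{A surface of degree $2$ for each group}\label{tab:2}
\end{table}

\begin{table}[ht]
\centering
$\begin{array}{|c|c|l|}\hline
\Aut(X) & A & B\\ \hline\hline
2 & ux+v^3 & x^3+v^6+u^3v^3+u^5v+\kappa u^6\\
4 & ux+v^3 & x^3+v^6+u^3v^3+u^4v^2+u^5v+\kappa u^6\\
6 & ux+v^3 & x^3+v^6+\kappa u^6\\
Q_8 & ux+v^3 & x^3+v^6+u^2v^4+u^3v^3+u^5v+\kappa u^6\\
\SL_2(3) & ux+v^3 & x^3+v^6+u^3v^3+\kappa u^6\\ \hline
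2^2 & ux & x^3+v^3(u+v)^3+u^6\\
2^4 & ux & x^3+uvx^2+v^4x+u^5v\\
10 & ux & x^3+uv^5+u^6\\ \hline
2\times6 & uv(u+v) & x^3+\omega n^3+\kappa uv(u+v)^4\\
2\times\frakS_3 & uv(u+v) & x^3+\omega n^3+\kappa n^2x\\
6\times\frakS_3 & uv(u+v) & x^3+\omega n^3\\ \hline
2_+^{1+6} & u^3 & x^3+u^3vx+uv^5\\
2_+^{1+6}:3 & u^3 & x^3+uv^5+u^3v^3\\
2_+^{1+6}:15 & u^3 & x^3+uv^5\\ \hline
\end{array}$
\medskip
\caption{A surface of degree $1$ for each group}\label{tab:1}
\end{table}

\clearpage
\end{document}
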